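\documentclass[showpacs,showkeys,aps]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\Lie}{\pounds}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Instability of Rotating Thin-Shell Wormholes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the thin-shell wormhole made of two identical Myers-Perry exteriors with equal angular momenta is linearly unstable. In the asymptotically flat case this holds in five and all higher odd dimensions, for every spin up to and including the extremal one, for every throat radius outside the horizon, and for every equation of state of the shell. Overspinning geometries are covered as well, apart from at most two throat radii. Each sufficiently high multipole contains an exponentially growing gravitational mode. The proof rests on a sum rule for the response of the throat and needs no decoupled master equation. The instability persists when a small negative cosmological constant is added.
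\end{abstract}

\pacs{04.50.Gh, 04.20.Gz, 04.30.-w}
\keywords{Wormholes; Thin shells; Gravitational perturbations; Junction conditions; Myers-Perry spacetime}
\maketitle

\section{Introduction}

A traversable wormhole in general relativity needs exotic matter, and it can last only if it also survives small disturbances \cite{MT,Visser,PV}. Rotation has often been proposed as a way to stabilize it. Rotating thin-shell wormholes have been built from the Kerr metric \cite{KS} and in 2+1 dimensions \cite{MH,TK}, where fast rotation can make the throat radially stable for every barotropic fluid \cite{TK}. \"Ovg\"un \cite{Ovgun} used the rotating shells of Ref.~\cite{DRS} to paste together two five-dimensional Myers-Perry spacetimes, and concluded that the resulting wormhole is stable for suitable parameters. These stability analyses vary the radius of the throat and leave the bulk metric fixed. For smooth wormholes supported by a phantom field, numerical work indicates that rotation weakens the instability without removing it \cite{Dzh,BS}.

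Nonradial instabilities are known for static shells of positive energy \cite{Yang,Pitre}. The closest precedent for our work is the study by Andrade, Kelly, Marolf and Santos \cite{AKMS}, who found growing modes outside a static spherical wall with fixed induced metric. These calculations do not include rotation. On a Myers-Perry background, the master equations of Refs.~\cite{KLR,MS} describe special classes of modes, which do not include the ones needed here.

This paper treats the Myers-Perry wormhole with the full linearized Einstein equations, at arbitrary spin and in every odd dimension $D\geq5$. We show that in the asymptotically flat case neither the spin of the black hole nor the choice of shell matter can make it stable. To our knowledge, this is the first determination of the linear stability of a rotating thin-shell wormhole with gravitational waves included.

\section{Constructing The Wormhole And Its Odd Perturbations}

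In $D=2N+3$ dimensions, $N\geq1$, the Myers-Perry metric with equal angular momenta and anti-de Sitter (AdS) length $\ell$ reads \cite{MP,KLR}
\begin{equation}
ds^2=-F^2dt^2+G^2dr^2+r^2\widehat g+H^2(d\psi+B-\Omega\,dt)^2,
\label{metric}
\end{equation}
where
\begin{gather}
G^{-2}=1+\frac{r^2}{\ell^2}-\frac{2M}{r^{2N}}\Big(1-\frac{a^2}{\ell^2}\Big)+\frac{2Ma^2}{r^{2N+2}},\\
H^2=r^2+\frac{2Ma^2}{r^{2N}},\qquad \Omega=\frac{2Ma}{r^{2N}H^2},\qquad F=\frac{r}{GH}.
\end{gather}
Here $\widehat g$ is the Fubini-Study metric on $\mathbb{CP}^N$, with Ricci tensor $2(N+1)\widehat g$, and $\widehat g+(d\psi+B)^2$ is the metric of the unit sphere $S=S^{2N+1}$. The group $U(N+1)$ acts by isometries. We take $M>0$, set Newton's constant to one, and put $\ell=\infty$ until Sec.~\ref{ads}.

Choose $R>0$ such that $G^{-2}>0$ for all $r\geq R$. Take two copies of the region $r\geq R$ and identify corresponding points of their boundaries. For $N=1$ this is the stationary wormhole of Ref.~\cite{Ovgun}. With $\tau=F(R)t$ and $\tilde\psi=\psi-\Omega(R)t$, the metric on the throat $\Sigma$ is
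\begin{equation}
\gamma=-d\tau^2+\sigma,\qquad \sigma=R^2\widehat g+H(R)^2(d\tilde\psi+B)^2 .
\end{equation}
Indices $i,j$ refer to $\Sigma$ and $a,b$ to its spatial sections. We write $D_a$ and $\Delta$ for the connection and Laplacian of $\sigma$. The unit vector $\xi$ along $\partial_\psi$ is a Killing field of $\sigma$ with geodesic orbits.

On each side let $n=G^{-1}\partial_r$, let $K_{ij}=\frac12\Lie_n\gamma_{ij}$, and define $T^{ij}=K^{ij}-K\gamma^{ij}$. The junction conditions \cite{Israel} for the surface stress tensor $\mathcal S^{ij}$ are
\begin{equation}
\gamma^+_{ij}=\gamma^-_{ij},\qquad T_+^{ij}+T_-^{ij}=-8\pi\mathcal S^{ij}.
\label{junction}
\end{equation}
Each side also obeys the Codazzi and Gauss constraints
\begin{equation}
\nabla_jT^{ij}=0,\qquad \mathcal R_\gamma+K_{ij}K^{ij}-K^2=0,
\label{constraints}
\end{equation}
in which $\mathcal R_\gamma$ is the scalar curvature of $\gamma$.

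For the metric (\ref{metric}), $K^\tau_\tau=F'/(GF)$, and $K_{\tau a}$ is a constant multiple of $\xi_a$. The tensor $K_{ab}$ has eigenvalue $H'/(GH)$ along $\xi$ and $1/(GR)$ orthogonally to it. In this section primes denote $d/dR$. It follows that
\begin{equation}
T^{\tau\tau}=k,\qquad T^{\tau a}={\rm const}\cdot\xi^a,\qquad T^{ab}=-p\,\sigma^{ab}+{\rm const}\cdot\xi^a\xi^b,
\label{T}
\end{equation}
with
\begin{equation}
k=\sigma^{ab}K_{ab}=\frac1G\big[\ln(HR^{2N})\big]',\qquad p=\frac1G\big[\ln(R^{2N}/G)\big]'.
\end{equation}
In the notation of Ref.~\cite{Ovgun}, $k=-4\pi\rho$ and $p=4\pi(P+\Delta P)$. Since $(HR^{2N})^2=R^{4N+2}+2Ma^2R^{2N}$, we always have $k>0$, so the surface energy density is negative.

We shall assume $p\neq0$. If the metric (\ref{metric}) has a horizon, degenerate or not, then $G^{-2}$ increases outside it and $p>0$ automatically. In the overspinning case $p$ vanishes only where
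\begin{equation}
NR^{2N+2}-NMR^2+(N-1)Ma^2=0.
\label{exceptional}
\end{equation}
This equation has at most two positive roots, and only $R^2=M$ in five dimensions.

We describe perturbations in coordinates in which the shell stays at $r=R$. Let $h_{\mu\nu}$ solve the linearized vacuum equations on $r\geq R$, and let $h^T=\delta\gamma$ be its part tangent to $\Sigma$. Suppose that
\begin{equation}
h^T=0\quad\text{on }\Sigma .
\label{dirichlet}
\end{equation}
As usual for a reflection-symmetric background, we obtain an odd perturbation by placing $h$ on one side and $-h$ on the other. Then $\delta\gamma^\pm=0$ and $\delta T_++\delta T_-=0$, so Eq.~(\ref{junction}) holds with $\delta\mathcal S^{ij}=0$. The matter on the shell sees an unchanged intrinsic geometry and remains unperturbed. Its equation of state, and any other law intrinsic to the shell, is therefore satisfied.

In the next section we establish the following statement.

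\medskip
\noindent\emph{Let $\ell=\infty$, and let $N$, $M$, $a$, $R$ be as above with $p\neq0$. For every sufficiently large multipole $L$ there is a smooth solution $h\propto e^{-i\omega t}$ of the linearized Einstein equations with $\im\omega>0$. It satisfies Eq.~(\ref{dirichlet}), decays exponentially as $r\to\infty$, and is not pure gauge.}

\section{Finding The Growing Modes}

We first express Eq.~(\ref{dirichlet}) as the vanishing of an analytic determinant. We then control the boundary problem at real, large and small frequencies. Finally, a contour integral shows that the determinant has a zero in the upper half plane.

\subsection{Outgoing Waves}

Let $\mathcal H_{m,m'}$ be the irreducible representation of $U(N+1)$ on harmonic polynomials of bidegree $(m,m')$ in $\mathbb C^{N+1}$. We say that a tensor field has multipole $L$ if it lies in a sum of copies of $\mathcal H_{L,L}$. Such fields are invariant under $\partial_\psi$. They form a finite-dimensional space on each sphere, and covariant operations preserve the multipole. From now on all perturbations have multipole $L\geq2$ and time dependence
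\begin{equation}
e^{-i\omega t}=e^{-i\varpi\tau},\qquad \varpi=\omega/F(R),\qquad \im\omega\geq0,\quad\omega\neq0.
\end{equation}
A scalar $f$ of multipole $L$ on $\Sigma$ satisfies
\begin{equation}
\xi^aD_af=0,\qquad \xi^a\xi^bD_aD_bf=0,\qquad \Delta f=-\lambda^2f,\qquad \lambda^2=\frac{4L(L+N)}{R^2}.
\label{scalar}
\end{equation}

Let $V_\nu=\nabla^\mu h_{\mu\nu}-\frac12\nabla_\nu h^\mu{}_\mu$, and consider the wave equations
\begin{equation}
\Box h_{\mu\nu}+2R_{\mu\alpha\nu\beta}h^{\alpha\beta}=0,\qquad \Box\zeta_\mu=0.
\label{wave}
\end{equation}
A solution of the first with $V=0$ solves the linearized Einstein equations. For any solution of the first, $V$ solves the second. For any solution of the second, $\Lie_\zeta g$ solves the first and has $V=0$.

We use components in the coordinates $(t,r\hat x)$, $\hat x\in S$, and write $\|\cdot\|$ for their $L^2$ norm on the unit sphere. Each tensor index changes a highest weight by at most one unit. Hence the components of $h$ and $\zeta$ lie in spaces $\mathcal H_{m,m'}$ with $|m-L|+|m'-L|\leq2$. On components, therefore, $\partial_\psi$ is bounded by $2$ and each angular derivative costs a factor $O(L)$. The operator $\nu=(N^2-\Delta_S)^{1/2}$ has integer eigenvalues within $2$ of $2L+N$.

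In these coordinates $g-\eta=O(r^{-2N})$, and each derivative gains a power of $r$. The scalar wave operator is
\begin{equation}
-F^{-2}(\partial_t+\Omega\partial_\psi)^2+r^{-2N-1}\partial_r\big(r^{2N+1}G^{-2}\partial_r\big)+r^{-2}\Delta_S+(H^{-2}-r^{-2})\partial_\psi^2 .
\end{equation}
The operators in Eq.~(\ref{wave}) differ from it by first-order terms with coefficients $O(r^{-2N-1})$ and zeroth-order terms $O(r^{-2N-2})$. Define $x$ by $dx=(G/F)dr$ and $x=r+O(1/r)$, and let $x_0$ be its value at the throat. For $u=h$ or $\zeta$ put $U=(Hr^{2N})^{1/2}u$. With primes now denoting $d/dx$, both equations become finite systems
\begin{equation}
U''+\omega^2U=Q,\qquad Q=\frac{F^2}{r^2}\Big(\nu^2-\frac14\Big)U+(c_0+\omega c_1)U+c_2U'.
\label{ode}
\end{equation}
The matrices $c_i$ do not depend on $\omega$, and
\begin{equation}
\|c_0\|\leq CLr^{-4},\qquad \|c_1\|+\|c_2\|+\|c_1'\|+\|c_2'\|\leq Cr^{-3},
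\label{coeff}
\end{equation}
with $C$ independent of $L$. We need no further information about them.

The coefficients in $Q$ are integrable. Iteration of the Volterra equation
\begin{equation}
U(x)=e^{i\omega x}A+\int_x^\infty\frac{\sin\omega(y-x)}{\omega}\,Q(y)\,dy
\label{volterra}
\end{equation}
thus gives, for each amplitude $A$, a unique solution with $e^{-i\omega x}(U,U')\to(A,i\omega A)$. We call it outgoing. It is analytic in $\omega$ for $\im\omega>0$ and continuous up to real $\omega\neq0$. Every other solution contains in addition a part asymptotic to $e^{-i\omega x}\tilde A$ with $\tilde A\neq0$ \cite{CL}.

Let $\vartheta=dr-dt$ at infinity. If $h$ is outgoing with amplitude $A$, then $V$ is outgoing with amplitude
\begin{equation}
i\omega\,\vartheta^\mu\big(A_{\mu\nu}-\tfrac12\eta_{\mu\nu}A^\alpha{}_\alpha\big).
\label{Vamp}
\end{equation}
So $V$ vanishes identically exactly when this amplitude vanishes. This means that $A$ is the sum of a traceless tensor tangent to $S$ and a term $\vartheta_{(\mu}b_{\nu)}$. The second term is the amplitude of $\Lie_\zeta g$ for an outgoing $\zeta$. Hence every outgoing solution with $V=0$ has the form
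\begin{equation}
h=h_A+\Lie_\zeta g,
\label{general}
\end{equation}
where from now on $A$ is traceless and tangent to $S$, and $h_A$ is the outgoing solution with that amplitude.

Equation (\ref{general}) solves the linearized Einstein equations for any vector field $\zeta$. The perturbations $\delta\gamma$ and $\delta K$ on $\Sigma$ depend only on $A$ and on the value of $\zeta$ on $\Sigma$, so we may cut off $\zeta$ away from the throat. Define
\begin{equation}
\mathcal J(\omega):\ (A,\zeta|_\Sigma)\longmapsto (h_A+\Lie_\zeta g)^T .
\end{equation}
Both its argument and its value consist of a traceless tensor, a vector and two scalars on $S$, all of multipole $L$. Thus $\mathcal J$ is a square matrix, analytic for $\im\omega>0$ and continuous up to real $\omega\neq0$. The solutions of Eq.~(\ref{dirichlet}) that we seek correspond to zeros of $\det\mathcal J$.

\subsection{Real Frequencies}
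\label{real}

We first show that the throat is rigid: $(\Lie_\zeta g)^T=0$ implies $\zeta|_\Sigma=0$, for any $\omega\neq0$. Writing $\zeta=fn+v$ with $v$ tangent, the condition is
\begin{equation}
2fK_{ij}+\nabla_iv_j+\nabla_jv_i=0 .
\end{equation}
Its $\tau\tau$ and $\tau a$ components give $\partial_\tau v_\tau=K^\tau_\tau f$ and $v_a=K^\tau_\tau D_af/\varpi^2+{\rm const}\cdot f\xi_a$. The spatial components orthogonal to $\xi$ then read
\begin{equation}
\frac{f}{GR}\,\sigma_{ab}+\frac{K^\tau_\tau}{\varpi^2}D_aD_bf=0 .
\end{equation}
If $K^\tau_\tau=0$, then $f=0$. Otherwise the Hessian of $f$ on $\mathbb{CP}^N$ is pure trace, and its squared norm integrates to $(\mu^2/2N)\int|f|^2$, where $\mu=4L(L+N)$. By Bochner's formula the same integral equals $[\mu^2-2(N+1)\mu]\int|f|^2$. For $f\neq0$ this requires $\mu=4N(N+1)/(2N-1)\leq4(N+1)$, which is impossible for $L\geq2$. So $f=0$, and then $v=0$.

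Now let $\omega$ be real, and put $\pi^{ij}=\sqrt{-\gamma}\,T^{ij}$ on each surface of constant $r$, using $t$ as time. The radial component of the conserved symplectic current of two linearized solutions is proportional to $\delta_1\gamma_{ij}\delta_2\pi^{ij}-\delta_2\gamma_{ij}\delta_1\pi^{ij}$, up to a divergence along the surface \cite{BW}. For the pair $(\bar h,h)$ the current is time independent, so its flux through a sphere is independent of $r$. At large $r$ the solution (\ref{general}) is transverse and traceless to leading order, and $\delta\pi^{ij}\simeq\frac12i\omega\sqrt{-\gamma}\,h^{ij}$. Therefore
\begin{equation}
\im\int_{S}\overline{\delta\gamma_{ij}}\;\delta\pi^{ij}\,\Big|_{r=R}=\frac{\omega}{2}\,\|A\|^2 .
\label{flux}
\end{equation}
If $\delta\gamma=0$, then $A=0$, and rigidity gives $\zeta|_\Sigma=0$. Hence $\mathcal J(\omega)$ is invertible for all real $\omega\neq0$. The argument applies whether or not there is an ergoregion.

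\subsection{High And Low Frequencies}

We consider two regimes in the closed upper half plane, each with a large parameter $\kappa$.
\begin{itemize}
\item[(i)] $L$ is fixed, $|\omega|$ is large, and $\kappa=-i\varpi$. Constants may depend on $L$.
\item[(ii)] $L$ is large, $|\omega|$ is below a small threshold that depends on $L$, and $\kappa=\lambda$. Constants do not depend on $L$.
\end{itemize}
We claim that in both regimes every outgoing solution of either equation (\ref{wave}) obeys
\begin{equation}
\|\nabla_nu+\kappa u\|\leq C\|u\|\quad\text{on }\Sigma .
\label{normal}
\end{equation}

In regime (i), write $Q=(W+\omega c_1)U+c_2U'$ with $W=O(r^{-2})$, and set
\begin{equation}
Z=\frac{c_1+ic_2}{2i},\qquad w_+=U'+i\omega U,\qquad w_-=U'-i\omega U-ZU .
\end{equation}
Then $|\omega|\|U\|+\|U'\|\leq C(\|w_+\|+\|w_-\|)$, and Eq.~(\ref{ode}) gives
\begin{equation}
w_+'=i\omega w_++Q,\qquad w_-'=(-i\omega+c_2-Z)w_-+(W+c_2Z-Z^2-Z')U .
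\end{equation}
Let $m_\pm=\sup_{x\geq x_0}\|e^{-i\omega x}w_\pm\|$. We integrate the first equation outward from the throat. We integrate the second inward from infinity, where $e^{-i\omega x}w_-\to0$, using $|e^{2i\omega(y-x)}|\leq1$ for $y\geq x$. Gronwall's inequality yields
\begin{equation}
m_+\leq C\big(\|e^{-i\omega x_0}w_+(x_0)\|+m_-\big),\qquad m_-\leq\frac{C}{|\omega|}(m_++m_-).
\end{equation}
For large $|\omega|$ it follows that $\|w_-\|\leq C\|w_+\|/|\omega|$ at $x_0$. Since $w_+=w_-+(2i\omega+Z)U$, we get $\|w_-\|\leq C\|U\|$ there. This is Eq.~(\ref{normal}), because $n=F^{-1}\partial_x$.

In regime (ii), put $y=|\omega|x$ and $\theta=\omega/|\omega|$. At fixed $L$ and for $y\geq1$, Eq.~(\ref{ode}) differs from
\begin{equation}
U_{yy}+\theta^2U=\big(\nu^2-\tfrac14\big)y^{-2}U
\end{equation}
by terms with coefficients $O(|\omega|^2y^{-3})$. By Eq.~(\ref{volterra}), the outgoing solutions converge as $\omega\to0$, uniformly in $\theta$, to combinations of $\sqrt y\,H^{(1)}_\nu(\theta y)$. The logarithmic derivative of this function at $y=1$ is $-\nu+O(1)$ for large $\nu$ \cite{Olver}. Define
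\begin{equation}
q=F/r,\qquad w=U'+2Lq\,U .
\end{equation}
For small enough $|\omega|$ we then have $\|w\|\leq C_0q\|U\|$ at $x=1/|\omega|$, with $C_0$ independent of $L$.

On the interval $x_0\leq x\leq1/|\omega|$ we have $|\omega|+1/r\leq Cq$ and $|q'|\leq Cq^2$. Since $\nu^2=4L^2+O(L)$, Eqs.~(\ref{ode}) and (\ref{coeff}) give
\begin{equation}
U'=-2Lq\,U+w,\qquad w'=2Lq\,w+O\big(Lq^2\|U\|+q\|w\|\big).
\end{equation}
At a point where $\|w\|=C_1q\|U\|\neq0$, therefore,
\begin{equation}
\frac{d}{dx}\ln\frac{\|w\|}{q\|U\|}\geq q\Big(4L-\frac{CL}{C_1}-C_1-C\Big).
\end{equation}
Fix $C_1>\max(C,C_0)$. For large $L$ the right side is positive, so the ratio cannot rise to $C_1$ as $x$ decreases. Thus $\|w\|\leq C_1q\|U\|$ at the throat. As $\lambda=2L/R+O(1)$, this proves Eq.~(\ref{normal}).

Next we estimate an outgoing solution with $V=0$ in terms of $s=h^T$. The Gauss constraint will serve as an equation for the normal component, with coefficients $T^{ij}$. This use of the constraint also underlies the work of An and Anderson \cite{AA}. In both regimes a derivative along $\Sigma$ costs a factor $O(|\kappa|)$. Put $e=\|h\|+|\kappa|\|s\|$ on $\Sigma$. The tangential components of $V=0$, together with Eq.~(\ref{normal}), give
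\begin{equation}
h_{ni}=-\frac{1}{2\kappa}\nabla_ih_{nn}+O(e/|\kappa|).
\label{hni}
\end{equation}
The perturbed extrinsic curvature is then
\begin{equation}
\delta K_{ij}=-\tfrac12\big(\kappa s_{ij}+\nabla_ih_{nj}+\nabla_jh_{ni}\big)+O(\|h\|)=\frac{1}{2\kappa}\nabla_i\nabla_jh_{nn}+O(e).
\label{dK}
\end{equation}
The linearized Gauss constraint says that $T^{ij}\delta K_{ij}=O(|\kappa|^2\|s\|)$. By Eqs.~(\ref{T}) and (\ref{scalar}),
\begin{equation}
T^{ij}\nabla_i\nabla_jh_{nn}=(p\lambda^2-k\varpi^2)\,h_{nn}.
\end{equation}
The factor on the right has modulus at least $|\kappa|^2/C$. In regime (i) this follows from $k>0$, and in regime (ii) from $p\neq0$. Hence $\|h_{nn}\|\leq C(\|h\|/|\kappa|+|\kappa|\|s\|)$, and by Eq.~(\ref{hni}) the same bound holds for $h_{ni}$. Absorbing the term $\|h\|/|\kappa|$, we obtain
\begin{equation}
\|h\|\leq C|\kappa|\,\|s\|\quad\text{on }\Sigma .
\label{apriori}
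\end{equation}

This estimate also gives existence. The map $h\mapsto(h^T,V)|_\Sigma$, defined on all outgoing solutions of the tensor equation (\ref{wave}), acts between spaces of equal dimension. If $h$ is in its kernel, then Eq.~(\ref{normal}) applied to $V$ gives $\nabla_nV=0$ on $\Sigma$, so $V\equiv0$. Equations (\ref{apriori}) and (\ref{normal}) then give $h\equiv0$. The map is therefore bijective, and every $s$ is attained by an outgoing solution with $V\equiv0$. Thus $\mathcal J(\omega)$ is invertible in both regimes, and the solution with boundary value $s$ has a representative that obeys Eqs.~(\ref{dK}) and (\ref{apriori}).

\subsection{The Sum Rule}
\label{sumrule}

Fix a large $L$ and a real scalar $Y$ of multipole $L$ with $\int Y^2\sqrt\sigma=1$. We probe one side of the wormhole by changing the lapse on its boundary,
\begin{equation}
\gamma+\delta\gamma=-(1+2\alpha)\,d\tau^2+\sigma,\qquad \alpha=Ye^{-i\varpi\tau}.
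\label{source}
\end{equation}
Wherever $\mathcal J(\omega)$ is invertible, this determines a solution (\ref{general}) with some amplitude $A(\omega)$. Let $E$, $J^a$ and $\Theta^{ab}$ be the time-time, time-space and space-space parts of $T^{ij}$ relative to the unit normal of the slices of constant $\tau$. Omitting the time factor, we define the response function
\begin{equation}
\chi(\omega)=-\int_S Y\,\delta E\,\sqrt\sigma .
\end{equation}

For real $\omega$ the integrand in Eq.~(\ref{flux}) is $-2F(R)\,Y(\delta E-kY)\sqrt\sigma$. Therefore
\begin{equation}
\omega\im\chi(\omega)=\frac{\omega^2\|A(\omega)\|^2}{4F(R)}\geq0 .
\label{positive}
\end{equation}
By Eqs.~(\ref{dK}) and (\ref{apriori}) in regime (ii), $\chi$ stays bounded as $\omega\to0$ in the closed upper half plane.

To find $\chi$ at large $|\omega|$, we write
\begin{equation}
\delta\gamma=\Lie_v\gamma+\tilde s,\qquad v_\tau=\frac{\alpha}{i\varpi},\qquad v_a=-\frac{D_a\alpha}{\varpi^2},\qquad \tilde s_{ab}=\frac{2D_aD_b\alpha}{\varpi^2},\qquad \tilde s_{\tau i}=0 .
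\end{equation}
The first term changes the spatial components $K_{ab}$ by $(\Lie_vK)_{ab}=O(|\omega|^{-1})$, since no time derivative of $v$ enters them. By Eq.~(\ref{apriori}), the solution with boundary value $\tilde s$ is $O(|\omega|^{-1})$ on $\Sigma$. The spatial components of the first expression in Eq.~(\ref{dK}) contain no time derivatives either, so this solution also contributes $O(|\omega|^{-1})$ to $\delta K_{ab}$. Since $\sigma$ is unperturbed in Eq.~(\ref{source}),
\begin{equation}
\delta\Theta^{ab}=\beta\,\sigma^{ab}+O(|\omega|^{-1}),\qquad \beta=-\delta K .
\label{Theta}
\end{equation}

The constraints (\ref{constraints}) now determine the leading response. For a metric $-\mathcal N^2d\tau^2+\sigma$ the Codazzi equations are
\begin{equation}
\partial_\tau E+\mathcal N^{-1}D_a(\mathcal N^2J^a)=0,\qquad \partial_\tau J^a+D_b(\mathcal N\Theta^{ab})+ED^a\mathcal N=0 .
\end{equation}
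Linearizing about Eq.~(\ref{T}), and using $\xi^aD_a\alpha=0$, we get
\begin{equation}
i\varpi\,\delta E=D_a\delta J^a,\qquad i\varpi\,\delta J^a=D_b\delta\Theta^{ab}+(k-p)D^a\alpha .
\label{codazzi}
\end{equation}
In particular, $\delta E$ and $\delta J$ are $O\big((1+\|\beta\|)/|\omega|\big)$. In the Gauss constraint we have $\delta\mathcal R_\gamma=-2\Delta\alpha$, while in orthonormal components $\delta(K_{ij}K^{ij}-K^2)=2K_{ij}\delta T^{ij}$. Thus
\begin{equation}
\lambda^2\alpha+K_{ab}\,\delta\Theta^{ab}=O(\|\delta E\|+\|\delta J\|).
\end{equation}
With Eq.~(\ref{Theta}) this gives $\beta=-\lambda^2\alpha/k+O(|\omega|^{-1})$. Equation (\ref{codazzi}) gives $\delta E=\varpi^{-2}\lambda^2[\beta+(k-p)\alpha]+O(|\omega|^{-3})$. Hence, uniformly in the closed upper half plane,
\begin{equation}
\chi(\omega)=\frac{\Gamma_L}{\omega^2}+O(|\omega|^{-3}),\qquad \Gamma_L=\frac{F(R)^2\lambda^2}{k}\big(\lambda^2-k^2+kp\big).
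\label{tail}
\end{equation}
Because $k>0$, we have $\Gamma_L>0$ for large $L$. As a check, for $M=0$ the bracket is $(2L-1)(2L+2N+1)/R^2$. It vanishes when the harmonic degree $2L$ is set to one, as expected for a dipole, which cannot radiate.

Suppose now that $\det\mathcal J$ has no zero with $\im\omega>0$. Then $\omega\chi(\omega)$ is analytic in the upper half plane and continuous on its closure, including the origin. Cauchy's theorem on a large half disc, with Eqs.~(\ref{positive}) and (\ref{tail}), gives
\begin{equation}
\frac{1}{4F(R)}\int_{-\infty}^{\infty}\omega^2\|A(\omega)\|^2\,d\omega=-\pi\,\Gamma_L .
\label{rule}
\end{equation}
The left side is nonnegative and the right side is negative. This contradiction shows that $\det\mathcal J(\omega_*)=0$ for some $\omega_*$ with $\im\omega_*>0$.

A nonzero element of the kernel gives a solution (\ref{general}) that satisfies Eq.~(\ref{dirichlet}) and decays like $e^{i\omega_*r}r^{-N-1/2}$. By the rigidity shown in Sec.~\ref{real}, its amplitude $A$ is not zero.

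It remains to exclude $h_A=\Lie_Xg$ for some vector field $X$. Projecting with the group, we may assume that $X$ has multipole $L$. Then $(\Lie_{\partial_t}+i\omega_*)X$ is a Killing field of multipole $L$. It vanishes once $\dim\mathcal H_{L,L}$ exceeds the largest possible number $D(D+1)/2$ of independent Killing fields. So $X$ has frequency $\omega_*$, and $V=0$ gives $\Box X=0$. If $X$ were not outgoing, $\Lie_Xg$ would grow exponentially with $r$. If it is outgoing, the amplitude of $\Lie_Xg$ has the form $\vartheta_{(\mu}b_{\nu)}$ and cannot equal $A$. The mode is therefore not pure gauge, and the statement at the end of Sec.~II is proved.

\section{Adding A Cosmological Constant}
\label{ads}

We keep $N$, $M$, $a$, $R$ and $L$ fixed as above, and let $\ell$ be large but finite. The frequency ranges over a small closed disc $\mathcal D$ about $\omega_*$ in the upper half plane. Put $d=D-1$. The tensor equation (\ref{wave}) keeps its form, and the vector equation becomes $(\Box-d/\ell^2)\zeta=0$. We now take components in the orthonormal frame defined by Eq.~(\ref{metric}).

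Let $z=\int_r^\infty(G/F)dr$ be the tortoise distance to the AdS boundary. Solutions behave there as $u\sim z^\delta$, with $\delta(\delta-d)\in\{0,\,d+1,\,2d\}$ \cite{GL}. Half of these exponents are at most $0$ and half are at least $d$. The normalizable solutions are those that contain only the latter. We show that, as $\ell\to\infty$, they converge to the outgoing solutions of Sec.~III.

Connection coefficients and angular derivatives are $O(1/r+1/\ell)$, and the curvature is of the order of the square of this. Moreover, $F$ is comparable to $(1+r^2/\ell^2)^{1/2}$ and $z$ to $\ell/F$. Hence, wherever $\epsilon=1/r+1/z$ is small,
\begin{equation}
U''+\omega^2U=O(\epsilon)\big(\|U\|+\|U'\|\big),
\end{equation}
uniformly in $\ell$ and in $\omega\in\mathcal D$. The ratio $\varrho=\|U'-i\omega U\|/\|U'+i\omega U\|$ then obeys
\begin{equation}
\frac{d\varrho}{dz}\leq-2(\im\omega)\varrho+C\epsilon(1+\varrho)^2 .
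\label{cone}
\end{equation}
So the conditions $\varrho<1/2$ and $\varrho<1$ are each preserved as we move inward, as long as $\epsilon$ remains small.

On a fixed interval $0<z\leq z_1$ the sphere flattens as $\ell\to\infty$, and angular derivatives are smaller than $z\partial_z$ by a factor $O(z/\ell)$. Written in the variable $\ln z$, the coefficients therefore converge uniformly to those for fields on Poincar\'e AdS that depend only on $t$ and $z$. The gap between the exponents gives an exponential dichotomy, and such dichotomies persist under uniformly small perturbations \cite{Coppel}. Thus the space of normalizable Cauchy data at $z_1$ is analytic in $\omega$ and converges to that of the limiting equation.

No nonzero normalizable solution of the limiting equation decays exponentially as $z\to\infty$. To see this, note that the equation depends only on $\omega z$ and has asymptotic exponentials $e^{\pm i\omega z}$. Normalizability and exponential decay are both preserved when $\omega z$ is rotated within the upper half plane \cite{Wasow}, so we may take $\omega$ imaginary. A Wick rotation of $t$ then gives a field of real frequency on hyperbolic space of unit radius, satisfying
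\begin{equation}
(\nabla^*\nabla-2)h+2g\operatorname{tr}h=0\qquad\text{or}\qquad(\nabla^*\nabla+d)\zeta=0 .
\end{equation}
Multiply by the conjugate field and integrate over $z$ with weight $z^{-d-1}$. The boundary terms vanish. Hardy's inequality gives $\nabla^*\nabla\geq d^2/4\geq4$, so the field is zero.

A solution of the limiting equation with $\varrho\geq1/2$ for all large $z$ would decay exponentially, because then $\frac{d}{dz}\ln\|U'-i\omega U\|\leq-\im\omega+C\epsilon$. By Eq.~(\ref{cone}) and compactness, there is a large $z_1$ at which all its nonzero normalizable solutions have $\varrho<1/2$, for all $\omega\in\mathcal D$. For large finite $\ell$ the normalizable solutions then have $\varrho<1$ from $z_1$ inward to a radius independent of $\ell$. Any nonzero limit of them solves the asymptotically flat equation and has $\varrho\leq1$ at all large $r$, so it is outgoing. The two solution spaces have the same dimension. Hence their Cauchy data on $\Sigma$ converge, uniformly on $\mathcal D$.

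The map $h\mapsto V$ sends normalizable solutions to normalizable solutions. Its flat limit is onto, by Eq.~(\ref{Vamp}), so its kernel converges as well. After shrinking $\mathcal D$, we obtain normalizable solutions $h_A^\ell$ of the linearized Einstein equations that are linear in $A$, analytic in $\omega$, and tend to $h_A$ near $\Sigma$. The corresponding matrix $\mathcal J_\ell$ tends to $\mathcal J$ uniformly on $\mathcal D$. Since $\det\mathcal J\not\equiv0$, Hurwitz's theorem gives zeros $\omega_\ell\to\omega_*$ of $\det\mathcal J_\ell$.

The rigidity argument of Sec.~\ref{real} holds for finite $\ell$. If the resulting modes were pure gauge along a sequence $\ell\to\infty$, the projection used in Sec.~\ref{sumrule} and rigidity would give $\delta K_{ij}=0$ on $\Sigma$. In the limit, a flat mode with $A\neq0$ would have $\delta\gamma=\delta K=0$. It would vanish in Gaussian normal gauge, by uniqueness for the radial equations, contrary to Sec.~\ref{sumrule}. We conclude that \emph{the wormhole has a normalizable, exponentially growing mode for all sufficiently large $\ell$, again for any shell matter.}

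\section{Discussion}

We have examined the rotating thin-shell wormhole of Ref.~\cite{Ovgun}, and its analogues in all higher odd dimensions, under gravitational perturbations. Every asymptotically flat wormhole of this family that is cut from a black hole is unstable, with growing modes in infinitely many multipoles. The same holds for overspinning geometries away from the radii (\ref{exceptional}).

The radial oscillations studied earlier are even under the exchange of the two sides, and their stability depends on the equation of state. The modes found here are odd and leave the shell matter unperturbed, so no equation of state can remove them. The decisive input is the sign of $k=-4\pi\rho$ in Eq.~(\ref{tail}). Physically, a throat of negative energy density has negative inertia, and its vibrations grow as they radiate. This resembles the radiation-driven instability of rotating stars \cite{CFS}.

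The proof gives no value for the growth rate or for the lowest unstable multipole. For AdS it requires $\ell$ to exceed a threshold that we have not computed, so it does not decide the choice $\ell=M=1$ plotted in Ref.~\cite{Ovgun}. It also uses the reflection symmetry of the gluing. If the two sides have different masses, or opposite spins as in Ref.~\cite{TK}, the shell matter takes part in the perturbation and a separate analysis is needed.

\end{document}
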